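# Optimal breakdown points for location estimation with missing responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sued and Yohai estimate a location parameter of a response that is missing at random by convolving fitted values with residuals. Their breakdown point is 0.293. A later variant does better, but stays below 1/2 whenever a positive fraction of the responses is missing. Under the error assumption that Sued and Yohai use for MM-estimators, we give an explicit estimator with breakdown point 1/2, for every missing fraction, and with the same limit distribution as theirs. We then characterize the best asymptotic breakdown point compatible with consistency in an arbitrary model of densities, and show that attaining it costs no efficiency. For the median in the linear model we compute this optimum for unrestricted, unimodal, symmetric and log-concave errors.

## 1. Setting and previous results

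Let $(x_i,y_i,a_i)$, $i\le n$, be i.i.d., with $x_i\in\mathbb R^p$. The response $y_i$ is observed only when $a_i=1$, and $\Pr(a=1\mid x,y)=\pi(x)$. Put
$$\eta=\Pr(a=1)\in(0,1),\qquad \lambda=1-\eta,\qquad m=\textstyle\sum_i a_i .$$
We write the observed-data law as $P=(\eta,P_1,P_0)$. Here $P_1$ is the law of $(x,y)$ given $a=1$, and $P_0$ is the law of $x$ given $a=0$. The target is $\mu=T(F)$, where $F$ is the law of $y$ and $T$ is a location functional.

A non-unique median is taken to be the midpoint of the interval of medians, and MAD is the median absolute deviation. For probability measures, $\|P-P'\|$ is the total variation distance. "Whp" means with probability tending to one. Outer probability is used where needed.

We use the contamination scheme of [12]. Let $\mathcal N_\varepsilon$ be the set of samples obtained by replacing at most $\varepsilon n$ records, at most $\varepsilon m$ of them complete, while keeping the indicators $a_i$. For an estimator $\hat\mu$, let $B_n(\varepsilon)=\sup_{\mathcal N_\varepsilon}|\hat\mu|$. Its finite-sample and asymptotic breakdown points are
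$$\operatorname{fsbp}=\inf\{\varepsilon:B_n(\varepsilon)=\infty\},\qquad \operatorname{abp}=\sup\{\varepsilon\in[0,1]:B_n(\varepsilon)=O_P(1)\}.$$
The second notion asks for a bound that does not grow with $n$. It therefore cannot be inflated by devices such as truncation at $\pm n$ [3, §6].

Let $\varepsilon_2$ be the supremum of those $\varepsilon$ for which $T$ is bounded on $\{F:F[-M,M]>1-\varepsilon\}$ for every $M$. Always $\varepsilon_2\le1/2$, with equality for the median and for suitably tuned MM location functionals [12].

**Sued and Yohai [12]** assume
$$y=g(x,\beta)+u,\qquad u\sim K\ \text{ independent of }(x,a).\tag{1}$$
We take $g$ continuous and the parameter set closed. Given a complete-case estimator $\hat\beta$, let $\hat R$ be the empirical law of the $n$ fitted values and $\hat K$ that of the $m$ residuals. Their estimator is $T(\hat F)$, where $\hat F=\hat R*\hat K$. They prove consistency, asymptotic normality, and
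$$\operatorname{fsbp}\ge\min\{\varepsilon_1,\,1-\sqrt{1-\varepsilon_2}\},\qquad \varepsilon_1=\operatorname{fsbp}(\hat\beta).\tag{2}$$
They verify their hypotheses for MM regression when $K$ is strongly unimodal, that is, has a log-concave density.

**Statti, Sued and Yohai [11]** keep the observed responses and use the convolution only for the missing ones. The mass unaffected by outliers is then at least $(1-\varepsilon)(1-\lambda\varepsilon)$ asymptotically, instead of $(1-\varepsilon)^2$. For $\varepsilon_1=\varepsilon_2=1/2$, this count gives the breakdown point
$$e_0(\lambda)=\frac1{1+\lambda+\sqrt{1+\lambda^2}}<\frac12 .\tag{3}$$
This is the best previous value that I know of.

For the median, neither count can be improved for the corresponding estimator, even in a linear model with known $\beta\ne0$. To see this, move a fraction $\varepsilon$ of each type of record to $x=L\beta$, $y=L^2$, and let $L\to\infty$.

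**Other work.** Müller [10] proved efficiency of a weighted convolution estimator for smooth linear functionals, without robustness. Doubly protected robust estimators are studied in [2, 9]. Limits on robustness derived from the variation of a parameter within its model go back to Donoho and Liu [5] and He and Simpson [7]. The general minimum distance argument of [5] attains the resulting breakdown bound within a factor of two.

## 2. New results

### 2.1 An explicit estimator with breakdown point 1/2

Fix a nonincreasing function $\Lambda:(0,1/2]\to(0,\infty)$, for example $\Lambda(t)=4/t^2$. Let $\hat c$ and $\hat\sigma$ be the median and MAD of the ordered residuals $\hat u_{(1)}\le\dots\le\hat u_{(m)}$. Project $\hat u_{(i)}$ onto the interval
$$[\hat c-\hat\sigma\Lambda(t_i),\ \hat c+\hat\sigma\Lambda(t_i)],\qquad t_i=\frac{\min(i,m+1-i)}{m+1}.$$
Let $\tilde K$ be the empirical law of the projected residuals, and put $\tilde F=\hat R*\tilde K$.

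**Condition (E).** The error $u$ has a unique median $c$, the variable $|u-c|$ has a unique median $\sigma>0$, and
$$\Pr\{|u-c|>\sigma\Lambda(t)/2\}\le t^2\qquad(0<t\le1/2).$$

With $\Lambda(t)=4/t^2$, this condition covers all log-concave laws (Lemma 5). It also allows tails as heavy as $\Pr(|u-c|>\sigma z)\le2/z$, including the Cauchy law.

**Theorem 1.** Consider model (1).

(a) The estimator $T(\tilde F)$ satisfies
$$\operatorname{fsbp}\ge\min(\varepsilon_1,\varepsilon_2),\qquad \operatorname{abp}\ge\min\{\operatorname{abp}(\hat\beta),\varepsilon_2\}.$$

(b) If (E) holds and $\hat\beta\to\beta$ a.s., then $\tilde F\to F$ weakly a.s.

(c) Suppose that (E) holds and $\hat\beta-\beta=O_P(n^{-1/2})$. Suppose also that $|g(x,b)-g(x,\beta)|\le\omega(x)|b-\beta|$ for $b$ near $\beta$, with $E\omega^2<\infty$. Then $\tilde F=\hat F$ whp.

The conditions on $g$ and $\hat\beta$ in (c) follow from assumptions A0 and A2 of [12]. So under (E), the limit theorems of [12] hold unchanged for $T(\tilde F)$, while the square-root loss in (2) disappears. In the linear model with covariates having a density, MM regression has asymptotic breakdown point 1/2 (Lemma 6). The same is then true of $T(\tilde F)$ when $\varepsilon_2=1/2$.

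### 2.2 The optimal breakdown point in an arbitrary model

Let $\mathcal G$ be any set of Lebesgue densities for $(x,y)$ on which $T(F)$ is defined. Let $\mathcal M$ be the set of observed-data laws generated by a member of $\mathcal G$ and any $\pi:\mathbb R^p\to(0,1]$ with $\eta<1$. Since $\pi>0$, the parameter $\mu(P)$ is identified.

For two laws with the same $\eta$, put
$$D(P,P')=\max\bigl\{\|P_1-P_1'\|,\ \eta\|P_1-P_1'\|+\lambda\|P_0-P_0'\|\bigr\}.$$
Let $\varepsilon^*(P)$ be the supremum of those $\varepsilon\in[0,1]$ for which $\mu$ is bounded on
$$\{P'\in\mathcal M:\eta'=\eta,\ D(P,P')\le\varepsilon\}.$$

**Theorem 2.**

(a) An estimator that is consistent throughout $\mathcal M$ has $\operatorname{abp}\le\varepsilon^*(P)$ at every $P\in\mathcal M$. A translation equivariant estimator has $\operatorname{abp}\le1/2$ and $\operatorname{fsbp}\le\lceil m/2\rceil/m$.

(b) Every estimator $\hat\mu$ has a modification $\tilde\mu$ such that:

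1. $\operatorname{abp}(\tilde\mu)\ge\min\{1/2,\varepsilon^*(P)\}$ at every $P\in\mathcal M$;
2. $\operatorname{fsbp}(\tilde\mu)\ge\lceil m/2\rceil/m$ at every sample with $m\ge1$;
3. $\tilde\mu=\hat\mu$ whp at every $P\in\mathcal M$ at which $\hat\mu$ is consistent.

If $\mathcal G$ is closed under invertible affine maps of $y$ and $\hat\mu$ is equivariant under them, then so is $\tilde\mu$.

Part (a) adapts the classical arguments of [3, 5, 7]. The new part is (b), which attains these bounds exactly and at all $P$ simultaneously.

### 2.3 Exact values, and efficiency

Now let $T$ be the median. Let $\mathcal K$ be a class of error laws with finite Fisher information for location. The *regular linear model* $\mathcal M(\mathcal K)$ is the model of §2.2 in which:

- $y=\beta'x+u$, where $\beta\in\mathbb R^p$ and $u\sim K\in\mathcal K$ is independent of $x$;
- $x$ has a density and $E|x|^4<\infty$;
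- the continuous density $f$ of $y$ satisfies $f(\mu)>0$.

**Theorem 3.** At every $P\in\mathcal M(\mathcal K)$, the value of $\varepsilon^*(P)$ is as follows.

(a) If $\mathcal K$ consists of all laws with finite Fisher information, or of the unimodal ones, then $\varepsilon^*(P)=e_0(\lambda)$.

(b) If $\mathcal K$ consists of the symmetric ones, with arbitrary centre, then
$$\varepsilon^*(P)=\begin{cases}1/2,&\eta\ge1/2,\\[3pt] 1-\dfrac1{1+2\sqrt{\eta\lambda}},&\eta_0\le\eta\le1/2,\\[10pt] 1-\dfrac{2\lambda}{1+\sqrt{1+4\lambda^2}},&\eta\le\eta_0.\end{cases}$$
Here $\eta_0=z_0^2/(1+z_0^2)\approx0.228$, where $z_0$ is the real root of $z^3+z^2+z=1$.

(c) If $\mathcal K$ consists of the log-concave ones, then $\varepsilon^*(P)=1/2$.

**Theorem 4.** In each model of Theorem 3 there is a single estimator with the following properties at every $P$.

- Its asymptotic breakdown point is $\varepsilon^*(P)$, the largest possible for a consistent estimator.
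- Its finite-sample breakdown point is at least 1/2.
- It is asymptotically normal, with variance equal to the semiparametric efficiency bound of the model with unrestricted errors.

The asymptotic breakdown points compare as follows.

| Missing fraction $\lambda$ | 0.2 | 0.5 | 0.8 | $\to1$ |
|---|---|---|---|---|
| Sued–Yohai | 0.293 | 0.293 | 0.293 | 0.293 |
| Value (3), shown here to be optimal for unrestricted errors | 0.450 | 0.382 | 0.325 | 0.293 |
| This paper, symmetric errors (optimal) | 0.5 | 0.5 | 0.446 | 0.382 |
| This paper, log-concave errors (optimal) | 0.5 | 0.5 | 0.5 | 0.5 |

In particular, Theorem 1 needs some restriction such as (E), and unimodality would not suffice.

Comparing residual tails with a reference law, and keeping an efficient estimate near a robust one, are ideas used for complete data in [6, 8].

## 3. Proof of Theorem 1

We use the following fact repeatedly.

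**(F)** If a law gives mass more than 1/2 to $[-M,M]$, then its median lies in $[-M,M]$ and its MAD is at most $2M$.

**(a)** Take $\varepsilon$ below the relevant minimum. Choose $\gamma\in(0,1/4)$ with
$$(1-4\gamma)(1-\varepsilon-\gamma)>1-\varepsilon_2\ge1/2.$$
Suppose that $|\hat\beta|\le L$ on $\mathcal N_\varepsilon$, and put $H(x)=\sup_{|b|\le L}|g(x,b)|$. Suppose also that, in the original sample:

- $H(x_j)\le M$ for a fraction at least $1-\gamma$ of all records;
- $|y_i|+H(x_i)\le M$ for a fraction at least $1-\gamma$ of the complete records.

For the finite-sample claim, such $L$ and $M$ exist at the given sample. For the asymptotic claim, the definition of $\operatorname{abp}(\hat\beta)$ and the law of large numbers give constants $L,M$ that work for all large $n$, with probability as close to one as we wish.

Consider any sample in $\mathcal N_\varepsilon$. Both $\hat R$ and $\hat K$ give mass at least $1-\varepsilon-\gamma>1/2$ to $[-M,M]$. By (F), $|\hat c|\le M$ and $\hat\sigma\le2M$.

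At most $2\gamma(m+1)\le4\gamma m$ indices have $t_i<\gamma$. Every other projected residual, whether corrupted or not, has absolute value at most $M+2M\Lambda(\gamma)$. Hence, with $M'=2M+2M\Lambda(\gamma)$,
$$\tilde F[-M',M']\ge(1-4\gamma)(1-\varepsilon-\gamma)>1-\varepsilon_2.$$
By the definition of $\varepsilon_2$, this bounds $|T(\tilde F)|$ in terms of $M$, $\gamma$ and $\varepsilon$ alone.

**(b)** Almost surely, $\hat K$ and $\hat R$ converge weakly to the laws of $u$ and $g(x,\beta)$ [12, proof of Theorem 1]. By uniqueness of the two medians, $\hat c\to c$ and $\hat\sigma\to\sigma$. So the empirical law of $(\hat u_i-\hat c)/\hat\sigma$ is at Prokhorov distance less than some $\delta_n\to0$ from the law of $(u-c)/\sigma$.

If $\hat u_{(i)}$ is moved, then at least $(m+1)t_i$ residuals lie outside $\hat c\pm\hat\sigma\Lambda(t_i)$. Once $\delta_n<\Lambda(1/2)/2$, condition (E) then gives $t_i\le t_i^2+\delta_n$, and so $t_i\le2\delta_n$. The fraction of moved residuals therefore tends to zero. Thus $\tilde K\to K$ and $\tilde F\to F$ weakly.

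**(c)** Since $E\omega^2<\infty$, we have $\max_i\omega(x_i)=o_P(\sqrt n)$. Hence $\max_i|\hat u_i-u_i|=o_P(1)$, and $(\hat c,\hat\sigma)\to(c,\sigma)$ in probability. Because $\Lambda\ge\Lambda(1/2)>0$, whp the implication
$$|\hat u_i-\hat c|>\hat\sigma\Lambda(t)\ \Longrightarrow\ |u_i-c|>\sigma\Lambda(t)/2$$
holds for all $i$ and $t$.

On this event, suppose that some residual is moved. Then there is an integer $1\le l\le(m+1)/2$ such that at least $l$ errors satisfy the right-hand inequality with $t=l/(m+1)$. Given the indicators, the number $N$ of such errors is binomial, with mean at most $mt^2\le lt$. By Markov's inequality,
$$\Pr(N\ge l)\le t^l\,E\,t^{-N}\le(te^{1-t})^l\le(\sqrt e/2)^l .$$
The last bound is summable in $l$. For fixed $l$, the bound $(te^{1-t})^l$ tends to zero as $m\to\infty$. By dominated convergence, the sum over $l$ tends to zero. ∎

**Lemma 5.** If $u$ has a log-concave density $k$, then $\Pr(|u-c|>\sigma z)\le e^{-z/4}$ for $z\ge0$. In particular, (E) holds with $\Lambda(t)=4/t^2$.

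*Proof.* The support is an interval, so $c$ and $\sigma$ are unique. The functions $K$ and $1-K$ are log-concave. Thus $k/(1-K)$ is nondecreasing and $k/K$ is nonincreasing on the support, and both equal $2k(c)$ at $c$. It follows that $\sup k\le2k(c)$ and $\Pr(|u-c|>r)\le e^{-2k(c)r}$. Finally, $1/2=\Pr(|u-c|\le\sigma)\le4\sigma k(c)$, which gives the tail bound. Condition (E) follows from $e^{-1/(2t^2)}\le t^2$. ∎

The next lemma puts the known breakdown property of MM regression [14] in the form we need.

**Lemma 6.** Suppose that $g(x,\beta)=\beta'x$ and that $x$ has a density. The MM slope estimator, fitted with an intercept and with M-scale constant $1/2$, has $\operatorname{abp}\ge1/2$.

*Proof.* Let $\varepsilon<1/2$ and $\gamma=(1/2-\varepsilon)/2$. Comparison with the zero fit shows that whp the S-scale is below a constant $S$ throughout $\mathcal N_\varepsilon$. Since the loss functions satisfy $\rho_1\le\rho_0$, the MM residuals $r_i$ satisfy $m^{-1}\sum\rho_1(r_i/S)\le1/2$.

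As $\rho_1(\infty)=1$, there is a constant $M$ such that a fraction at most $1/2+\gamma$ of the $|r_i|$ exceed $M$. So a fraction at least $\gamma$ of the original complete cases lie in the slab $|y-\hat\alpha-\hat\beta'x|\le M$.

Slabs form a Glivenko–Cantelli class. Also $\sup_\alpha P_1(|y-\alpha-b'x|\le M)\to0$ as $|b|\to\infty$: divide by $|b|$, pass to subsequences, and use that $x$ gives no mass to hyperplanes. Hence whp $|\hat\beta|$ is bounded by a constant on $\mathcal N_\varepsilon$. ∎

## 4. Proof of Theorem 2

**(a)** Let $\varepsilon>\varepsilon'>\varepsilon^*(P)$ and $L>0$. Choose $P'\in\mathcal M$ with $\eta'=\eta$, $D(P,P')\le\varepsilon'$ and $|\mu(P')|>L$. Couple samples from $P$ and $P'$ by using the same indicators and, given each indicator, a maximal coupling. By the law of large numbers, whp the second sample lies in the set $\mathcal N_\varepsilon$ of the first. Consistency at $P'$ gives $B_n(\varepsilon)>L$ whp. Since $L$ is arbitrary, $\operatorname{abp}\le\varepsilon$.

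For the second assertion, either add $L$ to $\lceil m/2\rceil$ responses or subtract $L$ from the others. The two resulting estimates differ by $L$, so $B_n(\lceil m/2\rceil/m)=\infty$.

**(b) Construction.** Let $c_n$ and $\sigma_n$ be the median and MAD of the observed responses, and let $h=n^{-1/(p+2)}$. Let $\hat P_1$ and $\hat P_0$ be Gaussian kernel estimates of $P_1$ and $P_0$, with bandwidth $h$ in each coordinate of $x$ and bandwidth $h\sigma_n$ in $y$. Define
$$\Delta(P')=\frac1n+\Bigl|\frac mn-\eta'\Bigr|+\|\hat P_1-P_1'\|+\|\hat P_0-P_0'\|,$$
$$r_n=\sigma_n+\sup_{P'\in\mathcal M}\min\Bigl\{|\mu(P')-c_n|,\ \frac{\sigma_n}{\Delta(P')}\Bigr\}.\tag{4}$$
Let $\tilde\mu$ be the projection of $\hat\mu$ onto $[c_n-r_n,\,c_n+r_n]$. If $\sigma_n=0$ or $m=n$, take $r_n=0$. If $m=0$, take $\tilde\mu=0$.

Thus a large estimate is permitted only when some model law with a large parameter fits the data well. Since $L_1$ is separable, the supremum can be restricted to a countable dense subset of $\{(P',\mu(P'))\}$, so it is measurable. The equivariance assertion is immediate from (4).

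**Property 2.** We have $r_n\le(n+1)\sigma_n$. By (F), $c_n$ and $\sigma_n$ stay bounded when fewer than $m/2$ complete cases are changed.

**Two uniform estimates.** Fix $P\in\mathcal M$ and $0\le\varepsilon<1/2$. There are positive constants $C,\sigma_-,\sigma_+$ such that whp
$$|c_n|\le C,\qquad\sigma_-\le\sigma_n\le\sigma_+\qquad\text{throughout }\mathcal N_\varepsilon.\tag{5}$$
The upper bounds follow from (F). For the lower bound, choose $\sigma_-$ so that $P_1(y\in I)<(1/2-\varepsilon)/2$ for every interval $I$ of length $2\sigma_-$. By Glivenko–Cantelli, whp no such interval contains half of the responses of a corrupted sample. But $[c_n-\sigma_n,c_n+\sigma_n]$ contains at least half of them.

Let $\hat P_{1,\sigma}$ be the kernel estimate from the original sample with $y$-bandwidth $h\sigma$. A kernel estimate in dimension $d$ is $L_1$-consistent for every density when $h\to0$ and $nh^d\to\infty$ [4]. So $\|\hat P_{1,\sigma}-P_1\|=o_P(1)$ for each fixed $\sigma$. The convergence is uniform on $[\sigma_-,\sigma_+]$, by a finite net and the inequality
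$$\|\hat P_{1,\sigma}-\hat P_{1,\sigma'}\|\le\|N(0,\sigma^2)-N(0,\sigma'^2)\|.$$

At a fixed bandwidth, replacing a fraction $s$ of the points changes a kernel estimate by at most $s$. Let $s$ and $w$ be the fractions of complete and incomplete records replaced. Then, uniformly over $\mathcal N_\varepsilon$,
$$\|\hat P_1-P_1\|\le s+o_P(1),\qquad\|\hat P_0-P_0\|\le w+o_P(1),\tag{6}$$
where $s\le\varepsilon$ and $\eta s+\lambda w\le\varepsilon+o_P(1)$.

**Property 3.** Take $\varepsilon=0$. By (6), $\Delta(P)=o_P(1)$. By (5), the term $P'=P$ in (4) gives $r_n\ge\sigma_-+|\mu(P)-c_n|$ whp. The projection interval then contains $[\mu(P)-\sigma_-,\mu(P)+\sigma_-]$, and so contains $\hat\mu$ whp.

**Property 1.** Let $\varepsilon<\varepsilon'<\min\{1/2,\varepsilon^*(P)\}$. Let $B<\infty$ bound $|\mu|$ over the model laws that have the same $\eta$ and lie within $D$-distance $\varepsilon'$ of $P$. Put $A=1/\min(\eta,\lambda)$, and choose $\gamma>0$ with $\varepsilon+(1+A)\gamma<\varepsilon'$.

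Any $P'\in\mathcal M$ can be changed into some $P''\in\mathcal M$ with $\eta''=\eta$ by altering only its propensity:

- if $\eta'\ge\eta$, multiply $\pi'$ by $\eta/\eta'$;
- otherwise, multiply $1-\pi'$ by $(1-\eta)/(1-\eta')$.

In the first case $P_1''=P_1'$ and $\lambda P_0''\ge(1-\eta')P_0'$. In the second case $P_0''=P_0'$ and $\eta P_1''\ge\eta'P_1'$. In both cases
$$\mu(P'')=\mu(P'),\qquad\|P_a''-P_a'\|\le A|\eta'-\eta|\quad(a=0,1).$$

Now take any sample in $\mathcal N_\varepsilon$ and any $P'\in\mathcal M$. If $\Delta(P')\le\gamma$, then (6) gives
$$D(P,P'')\le\varepsilon+(1+A)\gamma+o_P(1).$$
The remainder is uniform in the corrupted sample and in $P'$. So whp all such $P'$ satisfy $|\mu(P')|\le B$. If instead $\Delta(P')>\gamma$, the corresponding term in (4) is at most $\sigma_+/\gamma$. Therefore, whp,
$$\sup_{\mathcal N_\varepsilon}|\tilde\mu|\le C+\sigma_++\max\{B+C,\ \sigma_+/\gamma\}.\qquad∎$$

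## 5. Proof of Theorem 3

Put $\chi(z)=z$ in case (a), $\chi(z)=(1+z)/2$ in case (b), and $\chi(z)=1$ in case (c). Define
$$\Phi(q)=\min_{q\le z\le1}q\Bigl(\lambda+\frac\eta z\Bigr)\chi(z).$$
This function is continuous and strictly increasing on $(0,1]$, with $\Phi(1/2)\le1/2$ and $\Phi(1)=1$. Let $q^*\in[1/2,1)$ solve $\Phi(q^*)=1/2$. We show that $\varepsilon^*(P)=1-q^*$, and then compute $q^*$.

### Lower bound

Let $q=1-\varepsilon>q^*$. Suppose that laws $P^j\in\mathcal M(\mathcal K)$ have the same $\eta$ as $P$, satisfy $D(P,P^j)\le\varepsilon$, and have $\mu(P^j)\to+\infty$. The case of $-\infty$ is symmetric. Write $\beta_j,K_j,F_j$ for their slopes, error laws and response laws.

*Step 1: the slopes are bounded.* Otherwise, along a subsequence, $|\beta_j|\to\infty$ and $\beta_j/|\beta_j|\to\theta$. Partition $\mathbb R$ into four intervals $I_l$ with $P_1(\theta'x\in I_l)=1/4$. Set
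$$E_{jl}=\bigl\{\theta'x\in I_l,\ (\beta_j'x-y)/|\beta_j|\in I_l\bigr\}.$$
The second variable converges pointwise to the first, which has no atoms under $P_1$. Hence $P_1(\bigcup_lE_{jl})\to1$.

Under $P_1^j$ the two variables are independent. So $P_1^j(E_{jl})=\alpha_{jl}\alpha_{jl}'$, where $\sum_l\alpha_{jl}=\sum_l\alpha_{jl}'=1$. The measure $P_1\wedge P_1^j$ has mass at least $q$. Therefore, by Cauchy–Schwarz,
$$q\le o(1)+\sum_l\min\{\tfrac14,\alpha_{jl}\alpha'_{jl}\}\le o(1)+\tfrac12\sum_l\sqrt{\alpha_{jl}\alpha'_{jl}}\le\tfrac12+o(1).$$
This contradicts $q>1/2$. Let $C=1+\sup_j|\beta_j|$.

*Step 2: the mass that stays bounded.* Pass to a subsequence along which:

- $\|P_1-P_1^j\|\to s$ and $\|P_0-P_0^j\|\to w$;
- the laws of $x$ given $a=1$ and $a=0$ converge vaguely to measures of total mass $v_1$ and $v_0$;
- $K_j$ converges weakly on $[-\infty,\infty]$ to a law with mass $z$ on $\mathbb R$ and masses $\kappa_\pm$ at $\pm\infty$.

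The event $\{|x|\le M,|y|\le M\}$ implies $\{|x|\le M,|y-\beta_j'x|\le CM\}$. Use independence under $P_1^j$, let $j\to\infty$, and then let $M\to\infty$. This gives $v_1z\ge1-s$. In the same way, $v_0\ge1-w$. Consequently
$$v_1z\ge q,\qquad\eta v_1z+\lambda v_0\ge q.$$
In particular $z\ge q>1/2$, and
$$V:=\eta v_1+\lambda v_0\ge q+\eta v_1(1-z)\ge q(\lambda+\eta/z).\tag{7}$$

*Step 3: $1-\kappa_+\ge\chi(z)$.* In case (a) this is immediate. Since $z>1/2$, fact (F) bounds the medians and MADs of the $K_j$. In case (b) the centres of symmetry are therefore bounded, so $\kappa_+=\kappa_-=(1-z)/2$. In case (c), Lemma 5 shows that $\{K_j\}$ is tight, so $\kappa_+=0$.

*Step 4: contradiction.* For each $M$ and all large $j$,
$$\tfrac12\ge F_j(CM)\ge P^j(|x|<M)\,K_j((-\infty,M)).$$
Letting $j\to\infty$ and then $M\to\infty$ gives $1/2\ge V(1-\kappa_+)$. By (7) and Step 3, $V(1-\kappa_+)\ge\Phi(q)>1/2$, a contradiction. Hence $\varepsilon^*(P)\ge1-q^*$.

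### Upper bound

Assume first that $\beta\ne0$. Let $0<q<q^*$, and let $z$ attain the minimum in $\Phi(q^*)$. Put $v=q/z<1$. Then
$$(\eta v+\lambda q)\chi(z)<1/2.\tag{8}$$

Let $Q_1$ be the $x$-marginal of $P_1$, and let $H_j=N(j^2\beta,I)$. Define $P^j$ with the same $\eta$ and $\beta$, and with
$$x\mid a=1\ \sim\ vQ_1+(1-v)H_j,\qquad x\mid a=0\ \sim\ qP_0+(1-q)H_j.$$
Take the error independent of $(x,a)$, with law $K_j=zK+(1-z)L_j$ chosen as follows.

- In case (a), let $c$ be a mode of $K$ if $K$ is unimodal, and $c=0$ otherwise. The density of $L_j$ is proportional to the function equal to $e^{-(t-c)^2/2}$ for $t\le c$ and to $e^{-(t-c)^2/(2j^2)}$ for $t\ge c$.
- In case (b), $L_j=N(c,j^2)$, where $c$ is the centre of $K$.
- In case (c), $z=1$ and $K_j=K$.

Fisher information is convex and the relevant shape restriction is preserved, so $K_j\in\mathcal K$. The Gaussian component $H_j$ makes the propensity and the response density positive everywhere. Thus $P^j\in\mathcal M(\mathcal K)$.

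We have $P_1^j\ge vzP_1=qP_1$ and $P_0^j\ge qP_0$, so $D(P,P^j)\le1-q$. In fact, $P^j$ is an ordinary gross-error contamination of $P$.

The errors are $O_P(j)$, while $\beta'x/j^2\to|\beta|^2$ in probability under $H_j$. So the responses attached to $H_j$ tend to $+\infty$. Also, $\limsup_jK_j(t)\le\chi(z)$ for each $t$. By (8), for every $M$,
$$\limsup_jF_j(M)\le(\eta v+\lambda q)\chi(z)<1/2.$$
Therefore $\mu(P^j)\to\infty$, and $\varepsilon^*(P)\le1-q$. Now let $q\uparrow q^*$.

If $\beta=0$, first replace it by a small nonzero slope. By $L_1$-continuity of translations, this changes $P_1$ by an arbitrarily small amount. Then apply the construction above and the triangle inequality.

### Computing $q^*$

In case (a), $\Phi(q)=q(\eta+\lambda q)$, which gives (3). In case (c), $\Phi(q)=q$.

In case (b),
$$2\Phi(q)=q\min_{q\le z\le1}(1+\lambda z+\eta/z).$$
The unconstrained minimizer is $z_*=\sqrt{\eta/\lambda}$. If $\eta\ge1/2$, the constrained minimum is at $z=1$, and $q^*=1/2$.

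If $\eta<1/2$, using $z=z_*$ gives the candidate
$$q_1=\frac1{1+2\sqrt{\eta\lambda}}=\frac{1+z_*^2}{(1+z_*)^2}.$$
This is the root exactly when $q_1\le z_*$. That inequality is equivalent to $z_*^3+z_*^2+z_*\ge1$, that is, to $\eta\ge\eta_0$. In the remaining case the minimum at the root is attained at $z=q^*$, so $\lambda(q^*)^2+q^*=\lambda$. These are the three stated formulas. ∎

## 6. Proof of Theorem 4

By Theorems 2 and 3, it suffices to find an estimator that is efficient at every point of the regular linear model with unrestricted errors. The calculation below is the analogue for the median of Müller's calculation [10].

Let $k$ be the error density. Finite Fisher information makes $k$ bounded and uniformly continuous. Let $R$ be the distribution function of $\beta'x$, and put
$$\ell=-k'/k,\qquad J=E\ell(u)^2,\qquad\bar x=E(x\mid a=1),\qquad\Sigma=\operatorname{Cov}(x\mid a=1),$$
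$$d(t)=E\{k(t-\beta'x)(x-\bar x)\}.$$

Given the indicators, the complete cases are an i.i.d. sample from a linear model with nonsingular $\Sigma$. Slopes in such a model can be estimated adaptively when the error density is unknown and has finite Fisher information (Bickel [1]). That is, there is one estimator $\hat\beta$ such that, at every model point,
$$\hat\beta-\beta=\frac1n\sum_i\frac{a_i}\eta(J\Sigma)^{-1}(x_i-\bar x)\ell(u_i)+o_P(n^{-1/2}).\tag{9}$$
Let $\hat\mu$ be the median of $\hat F=\hat R*\hat K$, computed with this $\hat\beta$.

**Expansion.** Let $K_b$ be the distribution function of $y-b'x$ given $a=1$, and $R_b$ that of $b'x$. Let $\hat K_b,\hat R_b$ be their empirical versions. With $b=\hat\beta$,
$$\hat F-F=(\hat K_b-K_b)*\hat R_b+K_b*(\hat R_b-R_b)+(K_b*R_b-F).$$
We treat the three terms in turn. All remainders are uniform in the argument $t$.

*First term.* Half-spaces form a Donsker class, and
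$$P_1(\{y-b'x\le t\}\,\triangle\,\{u\le t\})\le(\sup k)\,|b-\beta|\,E(|x|\mid a=1).$$
Asymptotic equicontinuity gives $\hat K_b-K_b=\hat K_\beta-K+o_P(n^{-1/2})$. The process $\sqrt n(\hat K_\beta-K)$ has a tight limit with bounded, uniformly continuous paths. Also $\hat R_b\to R$ weakly in probability. So the first term is $(\hat K_\beta-K)*R+o_P(n^{-1/2})$.

*Second term.* We have $\sup_{b,t}|\hat R_b(t)-R_b(t)|=O_P(n^{-1/2})$, and $K_b\to K$ in total variation as $b\to\beta$. We may therefore replace $K_b$ by $K$. The functions $x\mapsto K(t-b'x)$ form a bounded VC-subgraph class, and are $L_2$-continuous in $b$ uniformly in $t$. So the second term is $K*(\hat R_\beta-R)+o_P(n^{-1/2})$.

*Third term.* Let $x^\circ$ be independent of $x$, with the law of $x$ given $a=1$. Then
$$K_b*R_b(t)=E\,K\{t-\beta'x-(b-\beta)'(x-x^\circ)\}=F(t)-d(t)'(b-\beta)+o(|b-\beta|).$$

Together with (9), these expansions show that $\hat F(t)-F(t)$ equals, up to $o_P(n^{-1/2})$, the sample mean of
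$$\xi_t=\{K(t-\beta'x)-F(t)\}+\frac a\eta\{R(t-u)-F(t)\}-\frac a\eta\,d(t)'(J\Sigma)^{-1}(x-\bar x)\ell(u).$$
The limit process is continuous. By the delta method for quantiles [13, Lemma 21.3], $\hat\mu$ is asymptotically linear with influence function $-\xi_\mu/f(\mu)$.

**Efficiency.** The tangent space is the closed span of four types of scores:

| Perturbation | Score | Derivative of $F(t)$ |
|---|---|---|
| law of $x$ | $h_1(x)$, with $Eh_1=0$ | $E\{K(t-\beta'x)h_1(x)\}$ |
| law of $u$ | $a\,h_2(u)$, with $Eh_2=0$ | $E\{R(t-u)h_2(u)\}$ |
| adding a multiple of $b'(x-\bar x)$ to $y$ | $a\,b'(x-\bar x)\ell(u)$ | $-b'd(t)$ |
| propensity | $h_3(x)\{a-\pi(x)\}$ | $0$ |

The four types are mutually orthogonal. This follows from the independence of $u$ and $(x,a)$, together with $E\ell(u)=0$, $E\{a(x-\bar x)\}=0$ and $E(a\mid x)=\pi(x)$.

The three summands of $\xi_t$ are of the first three types. Their inner products with the scores are exactly the derivatives in the table. Thus $\xi_t$ is the canonical gradient of $F(t)$, and $-\xi_\mu/f(\mu)$ is that of the median. By [13, Lemma 25.23], $\hat\mu$ is efficient. Applying Theorem 2(b) to $\hat\mu$ in the model $\mathcal M(\mathcal K)$ completes the proof. ∎

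**The gain in variance.** For the MM fit of [12], expansion (9) holds with $\ell/J$ replaced by a bounded function $\zeta$ satisfying $E\zeta=0$ and $E\zeta\ell=1$. By the orthogonality above, the asymptotic variance of their median estimator exceeds ours by
$$\frac{d(\mu)'\Sigma^{-1}d(\mu)}{\eta f(\mu)^2}\Bigl(E\zeta^2-\frac1J\Bigr).$$
By Cauchy–Schwarz, this is strictly positive unless $d(\mu)=0$ or $\zeta=\ell/J$.

**Computation.** I do not claim a fast algorithm for the supremum in (4). For log-concave errors it can be avoided. Use the estimator in (9) when it is within distance 1 of the bisquare MM slope, and use the MM slope otherwise. The MM slope is consistent [12, Theorem 6], so this choice satisfies (9) and retains the MM breakdown point. By Theorem 1, the median of $\tilde F$ then has the variance in Theorem 4 and asymptotic breakdown point 1/2.
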